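# Rearranged dependence measures via two level sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Strothmann, Dette and Siburg showed that a dependence measure which characterizes independence and functional dependence among stochastically increasing copulas does so among all copulas, once it is composed with a monotone rearrangement. Their proof draws on the Hardy–Littlewood inequality, Ryff's representation theorem and a zero–one criterion for complete dependence. Later approaches pass through the convex order or through copula products.

In this note, we give a self-contained proof that needs none of these tools. Independence and functional dependence are each decided by the size of one level set of the conditional distribution function at every threshold, and a rearrangement preserves these sizes by construction. The argument gives a formula for the function linking the two variables and covers multivariate predictors without change.

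*MSC:* Primary 62H20; secondary 62H05.

*Keywords:* complete dependence; copula; decreasing rearrangement; level set; measure of dependence.

## 1. Introduction

A number that describes how strongly a random variable $Y$ depends on a random variable $X$ should recognize the two extreme situations, in which $X$ reveals nothing or everything about $Y$. For a dependence measure $\mu$, this leads to three requirements:

(1.1) $\mu(X,Y)$ lies in $[0,1]$;

(1.2) $\mu(X,Y)=0$ exactly when $X$ and $Y$ are independent;

(1.3) $\mu(X,Y)=1$ exactly when $Y=f(X)$ almost surely for a measurable function $f$.

The coefficients of Trutschnig (2011), Dette, Siburg and Stoimenov (2013) and Chatterjee (2021) meet these requirements, whereas Spearman's $\rho$ and Kendall's $\tau$ do not. A general remedy was found by Strothmann, Dette and Siburg (2024). They associate with every copula $C$ a stochastically increasing copula $C^\uparrow$ (see also Ansari and Rüschendorf, 2021). Their main result, Theorem 2.4 of that paper, says that $C\mapsto\mu(C^\uparrow)$ satisfies (1.1)–(1.3) for all copulas as soon as $\mu$ does for the stochastically increasing ones. Statistical properties of these measures have since been studied by Ansari and Wiesel (2026) and Dette, Kroll and Volgushev (2026), among others.

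The original proof of (1.2) introduces a second rearranged copula $C^\downarrow$ and derives $C^\downarrow\le C\le C^\uparrow$ from the Hardy–Littlewood inequality. The proof of (1.3) quotes two further results. One represents a function as its rearrangement composed with a measure-preserving map (Ryff, 1970; Chong and Rice, 1971). The other is the *zero–one criterion* of Darsow, Nguyen and Olsen (1992), by which $Y$ is a function of $X$ if and only if $\partial_1C$ takes only the values $0$ and $1$ almost everywhere.

The theorem also follows from the conditional convex order of Ansari and Fuchs (2025), and from the description of $C^\uparrow$ as an iterated copula product in Ansari (2026). Both works develop a larger theory first. This suggests the following question:

*Can the theorem be read off from the definition of the rearrangement?*

We show that it can. Let $V=F_Y(Y)$ and $p_v=\mathbb P(V\le v\mid X)$. Then

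$$
\begin{aligned}
X\text{ and }Y\text{ are independent}&\iff \mathbb P(p_v>v)=0\quad\text{for all }v,\\
Y\text{ is a function of }X&\iff \mathbb P(p_v>0)=v\quad\text{for all }v.
\end{aligned}
$$

The first equivalence holds because $p_v$ has mean $v$. The second rests on the observation that $\{V\le v\}$ is almost surely contained in $\{p_v>0\}$, so that the two events coincide once their probabilities agree. A rearrangement preserves the measure of every level set, and the theorem follows.

Section 2 contains the precise statements, a comparison with the closest earlier argument, two examples and the multivariate version. Section 3 concludes, and the proofs are collected in Appendix A.

## 2. Level sets and the properties (1.1)–(1.3)

Let $(X,Y)$ have a continuous distribution function with margins $F_X$ and $F_Y$. The variables $U=F_X(X)$ and $V=F_Y(Y)$ are uniform on $[0,1]$, and their joint distribution function $C$ is the copula of $(X,Y)$. The class $\mathcal C$ of all copulas consists of the functions on $[0,1]^2$ that satisfy

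$$
C(u,0)=C(0,v)=0,\qquad C(u,1)=u,\qquad C(1,v)=v
$$

and give nonnegative volume to every rectangle (see Nelsen, 2006). We write $\Pi(u,v)=uv$ and $C^+(u,v)=\min\{u,v\}$, and we call $C$ *completely dependent* if $V=f(U)$ almost surely for a measurable $f$.

The quantile functions recover $X$ from $U$ and $Y$ from $V$ almost surely. For a measure $\mu(X,Y)=\mu(C)$, property (1.2) therefore says that $\mu(C)=0$ exactly when $C=\Pi$. Likewise, (1.3) says that $\mu(C)=1$ exactly when $C$ is completely dependent.

Throughout, $\lambda$ is Lebesgue measure on $(0,1)$, and "decreasing" is meant in the weak sense. Apart from the facts just recalled, the proofs use only elementary measure theory.

### 2.1. The rearranged copula and its level function

For each $v\in[0,1]$, let $h_v$ be a version of $u\mapsto\mathbb P(V\le v\mid U=u)$. That is, $h_v$ is a measurable function with values in $[0,1]$ such that

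$$
\mathbb P(U\in B,\ V\le v)=\mathbb E\big[h_v(U)\mathbf 1_B(U)\big]\quad\text{for all measurable }B. \tag{2.1}
$$

The versions may be chosen separately for each $v$. Both sides of (2.1) are finite measures in $B$, and so are determined by the intervals $B=[0,u]$. Hence (2.1) is equivalent to

$$
C(u,v)=\int_0^u h_v(s)\,\mathrm ds\quad\text{for all }u\in[0,1]. \tag{2.2}
$$

In particular, $h_v=\partial_1C(\cdot,v)$ almost everywhere.

**Definition 2.1.** The *level function* of $C$ is

$$
N_v(t):=\mathbb P\big(h_v(U)>t\big),\qquad v\in[0,1],\ t\in\mathbb R. \tag{2.3}
$$

It does not depend on the choice of versions. The copula $C$ is *stochastically increasing* if each $h_v$ can be chosen decreasing, and $\mathcal C^\uparrow$ denotes the class of such copulas.

In this notation, the construction of Strothmann, Dette and Siburg (2024) reads as follows.

**Definition 2.2.** The *decreasing rearrangement* of $h_v$ and the *rearrangement* of $C$ are

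$$
h_v^*(s):=\inf\{t\in\mathbb R: N_v(t)\le s\}\quad(0<s<1),\qquad
C^\uparrow(u,v):=\int_0^u h_v^*(s)\,\mathrm ds. \tag{2.4}
$$

The *rearranged dependence measure* belonging to $\mu$ is $R_\mu(C):=\mu(C^\uparrow)$.

The first result shows that $R_\mu$ is well defined. It combines the copula property from Theorem 2.3 of their paper with the classical equimeasurability of rearrangements. We prove it from (2.4).

**Theorem 2.3.** *For every $C\in\mathcal C$, the function $C^\uparrow$ is a stochastically increasing copula with the same level function as $C$.*

The key step is that the levels $t=v$ and $t=0$ detect the two extreme situations.

**Proposition 2.4.** *Let $(U,V)$ have distribution function $C\in\mathcal C$.*

*(a) $U$ and $V$ are independent if and only if $N_v(v)=0$ for all $v\in[0,1]$.*

*(b) $V$ is almost surely a measurable function of $U$ if and only if $N_v(0)=v$ for all $v\in[0,1]$. In this case $V=f(U)$ almost surely, where*

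$$
f(u):=\inf\{q\in\mathbb Q\cap[0,1]: h_q(u)>0\},\qquad \inf\emptyset:=1. \tag{2.5}
$$

Together, these two statements give the main theorem.

**Theorem 2.5** (Strothmann, Dette and Siburg, 2024, Theorem 2.4). *If $\mu$ has the properties (1.1)–(1.3) on $\mathcal C^\uparrow$, then $R_\mu$ has them on all of $\mathcal C$.*

No continuity or monotonicity of $\mu$ is assumed. The following facts from the original paper play no part in our proof of Theorem 2.5, but are easily recovered afterwards.

**Corollary 2.6.** *For every $C\in\mathcal C$:*

*(i) $C^\uparrow=\Pi$ if and only if $C=\Pi$;*

*(ii) $C^\uparrow=C^+$ if and only if $C$ is completely dependent;*

*(iii) $C^\uparrow=C$ if and only if $C\in\mathcal C^\uparrow$.*

By (ii) and (iii), $C^+$ is the only completely dependent member of $\mathcal C^\uparrow$. On this class, (1.3) may thus equally be read as "$\mu(C)=1$ exactly when $C=C^+$". By (iii), the hypothesis of Theorem 2.5 is also necessary.

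**Remark 2.7.** The shortest argument we can assemble from the literature, and the closest to ours, runs as follows. Rearrangement preserves the law of $h_v(U)$. These variables are constant exactly under independence, and $\{0,1\}$-valued exactly under complete dependence. The two characterizations are recorded in Ansari and Fuchs (2025, Section 1.2) and Siburg (2026, Section 2.1). A variant combines the invariance of Chatterjee's coefficient under rearrangement (Strothmann, Dette and Siburg, 2024, Remark 2.5) with the theorem that this coefficient satisfies (1.1)–(1.3).

In either form, the main step is left to the zero–one criterion. The proofs of that criterion known to us are of two kinds. One shows by a second-moment computation that $\mathbf 1_{\{V\le v\}}$ equals its conditional expectation, and then passes from measurability to the existence of $f$ (Li, 2015, Proposition 4.2, following Darsow, Nguyen and Olsen, 1992). The other fixes a regular conditional distribution and shows that it is almost surely a point mass (Trutschnig, 2011; Azadkia and Chatterjee, 2021).

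Our proof shares with this route the use of equimeasurability and, in substance, the easy part (a) of Proposition 2.4. The simplification lies in part (b), where one inclusion between events replaces both the criterion and its proof. Neither second moments nor regular conditional distributions are needed. The criterion itself becomes a by-product, since $h_v(U)\in\{0,1\}$ gives $N_v(0)=\mathbb E\,h_v(U)=v$.

The function (2.5) is the lower endpoint of the conditional distribution of $V$. Such endpoints already appear in the argument of Azadkia and Chatterjee (2021), who show that the lower and upper ones coincide.

### 2.2. Examples

The first example illustrates formula (2.5).

**Example 2.8.** Let $X$ be uniform on $[0,1]$ and $Y=(X-\frac12)^2$, so that $V=|2U-1|$. We may take for $h_v$ the indicator of $[\frac{1-v}2,\frac{1+v}2]$. This interval is the level set $\{h_v>0\}$ and has length $v$. Formula (2.5) returns $f(u)=|2u-1|$. The rearrangement moves the interval to $(0,v)$, which gives $C^\uparrow=C^+$.

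Here the rearrangement merely relabels the values of $U$. If this were always so, Theorem 2.5 would be obvious. The second example shows that it is not.

**Example 2.9.** Put $J=(\frac14,\frac34]$. Given $U$, let $V$ be uniform on $J$ if $U<\frac12$, and uniform on $[0,1]\setminus J$ otherwise. Then $V$ is uniform on $[0,1]$. Listing the values on the left and right halves of the unit interval, we have

$$
h_{1/4}=(0,\tfrac12),\qquad h_{3/4}=(1,\tfrac12),\qquad
h^*_{1/4}=(\tfrac12,0),\qquad h^*_{3/4}=(1,\tfrac12).
$$

Under $C$, the event $\{V\in J\}$ is determined by $U$. Under $C^\uparrow$ it is independent of $U$, because $h^*_{3/4}-h^*_{1/4}\equiv\frac12$. This is why the proof compares $C$ and $C^\uparrow$ one threshold at a time.

### 2.3. Multivariate predictors

Formulas (2.1), (2.3) and (2.4) make sense for a random element $U$ of any measurable space. So does our proof.

**Theorem 2.10.** *Let $U$ be an arbitrary random element, let $V$ be uniform on $[0,1]$, and define $C^\uparrow$ by (2.1), (2.3) and (2.4). Then $C^\uparrow\in\mathcal C^\uparrow$. If $\mu$ has the properties (1.1)–(1.3) on $\mathcal C^\uparrow$, then $\mu(C^\uparrow)$ lies in $[0,1]$. It equals $0$ exactly when $U$ and $V$ are independent, and it equals $1$ exactly when $V$ is almost surely a measurable function of $U$.*

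For a vector $(X^1,\dots,X^d,Y)$ with continuous distribution function, take

$$
U=\big(F_{X^1}(X^1),\dots,F_{X^d}(X^d)\big),\qquad V=F_Y(Y).
$$

The Markov kernel $K_C(\cdot,[0,v])$ used in Strothmann, Dette and Siburg (2024, Section 2.4) is then a version of $h_v$. Theorem 2.10 therefore contains their multivariate properties (M 1.1)–(M 1.3).

## 3. Conclusions and outlook

The main theorem on rearranged dependence measures reduces to the fact that the numbers $N_v(v)$ and $N_v(0)$ are the same for $C$ and $C^\uparrow$. One argument covers all predictors, and it uses no rearrangement inequality, measure-preserving map, stochastic order or copula product.

The argument is qualitative. For instance, the copula $(1-\varepsilon)C^++\varepsilon\Pi$ has $N_v(0)=1$ for all $v>0$, however small $\varepsilon>0$ may be. Stability and estimation therefore call for more than two level sets, and we refer to Ansari and Wiesel (2026) and Siburg (2026) for results in that direction.

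## Appendix A. Proofs of the results in Section 2

**Proof of Theorem 2.3.** The function $N_v$ is decreasing and right-continuous. It equals $1$ for $t<0$ and $0$ for $t\ge1$. Hence $h_v^*$ is decreasing with values in $[0,1]$, and the set $\{t:N_v(t)\le s\}$ is the closed half-line $[h_v^*(s),\infty)$. In other words, $h_v^*(s)>t$ if and only if $s<N_v(t)$, so that

$$
\lambda(h_v^*>t)=N_v(t)\quad\text{for all }t. \tag{A.1}
$$

Thus $h_v^*$ has the same distribution as $h_v(U)$, and $C^\uparrow(1,v)=\mathbb E\,h_v(U)=v$. Since $h_0(U)=0$ and $h_1(U)=1$ almost surely, we have $h_0^*=0$ and $h_1^*=1$. This gives $C^\uparrow(u,0)=0$ and $C^\uparrow(u,1)=u$, while $C^\uparrow(0,v)=0$ is clear.

If $v\le w$, then $h_v(U)\le h_w(U)$ almost surely, so $N_v\le N_w$ and $h_v^*\le h_w^*$. The $C^\uparrow$-volume of a rectangle $[a,b]\times[v,w]$ is therefore

$$
\int_a^b\big(h_w^*(s)-h_v^*(s)\big)\,\mathrm ds\ge0.
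$$

So $C^\uparrow$ is a copula. Comparing (2.4) with (2.2) shows that the $h_v^*$ are versions of its conditional probabilities. They are decreasing, so $C^\uparrow\in\mathcal C^\uparrow$, and by (A.1) the level function of $C^\uparrow$ is $N$. ∎

**Proof of Proposition 2.4.** (a) Under independence, $h_v(U)=v$ almost surely, so $N_v(v)=0$.

Conversely, $N_v(v)=0$ means that $h_v(U)\le v$ almost surely. Since $\mathbb E\,h_v(U)=v$, equality holds almost surely. Then (2.1) reads $\mathbb P(U\in B,\,V\le v)=v\,\mathbb P(U\in B)$ for all $B$ and $v$, which is independence.

(b) If $V$ is almost surely a measurable function of $U$, then $h_v(U)=\mathbf 1_{\{V\le v\}}$ almost surely, so $N_v(0)=v$.

For the converse, take $B=\{h_v=0\}$ in (2.1). The right-hand side vanishes, and hence

$$
\{V\le v\}\subseteq\{h_v(U)>0\}\quad\text{up to a null set.}
$$

These events have probabilities $v$ and $N_v(0)$. If $N_v(0)=v$ for all $v$, they therefore coincide outside a single null set for all rational $v$. With $q$ ranging over $\mathbb Q\cap[0,1]$, we obtain

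$$
V=\inf\{q:V\le q\}=\inf\{q:h_q(U)>0\}=f(U)\quad\text{almost surely.}
$$

Finally, $f$ is measurable, being the countable infimum of the functions equal to $q$ on $\{h_q>0\}$ and to $1$ elsewhere. ∎

**Proof of Theorem 2.5.** By Theorem 2.3, $C^\uparrow$ belongs to $\mathcal C^\uparrow$ and shares its level function $N$ with $C$. In particular, $R_\mu(C)=\mu(C^\uparrow)\in[0,1]$. Using the hypothesis on $\mu$, then Proposition 2.4 for $C^\uparrow$, and then Proposition 2.4 for $C$, we get

$$
R_\mu(C)=0\iff C^\uparrow=\Pi\iff N_v(v)=0\text{ for all }v\iff C=\Pi
$$

and

$$
\begin{aligned}
R_\mu(C)=1&\iff C^\uparrow\text{ is completely dependent}\\
&\iff N_v(0)=v\text{ for all }v\\
&\iff C\text{ is completely dependent.}
\end{aligned}
$$

These are the properties (1.2) and (1.3). ∎

**Proof of Corollary 2.6.** If $C=\Pi$, then $h_v^*\equiv v$ and $C^\uparrow=\Pi$. If $C$ is completely dependent, then $h_v(U)=\mathbf 1_{\{V\le v\}}$ almost surely, so $h_v^*=\mathbf 1_{(0,v)}$ and $C^\uparrow=C^+$.

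By Theorem 2.3 and Proposition 2.4, independence and complete dependence pass from $C^\uparrow$ to $C$. Since $C^+$, the copula of $(U,U)$, is completely dependent, the converse implications in (i) and (ii) follow.

For (iii), $C=C^\uparrow$ implies $C\in\mathcal C^\uparrow$ by Theorem 2.3. Conversely, let $h_v$ be decreasing. Then $\{s\in(0,1):h_v(s)>t\}$ is an initial segment of $(0,1)$ of length $N_v(t)$. It differs from $\{h_v^*>t\}=(0,N_v(t))$ in at most one point. Letting $t$ range over the rationals shows that $h_v=h_v^*$ outside a countable set. By (2.2) and (2.4), $C=C^\uparrow$. ∎

**Proof of Theorem 2.10.** The proofs of Theorem 2.3 and Proposition 2.4 use only two facts about $(U,V)$, namely (2.1) and the uniform distribution of $V$. Formula (2.2) is applied there only to the bivariate copula $C^\uparrow$. Both proofs therefore hold for an arbitrary random element $U$. The two chains of equivalences in the proof of Theorem 2.5 then end in the corresponding statements about $(U,V)$. ∎
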